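\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Ball}{\mathcal{B}}
\newcommand{\Comp}{\mathcal{N}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}

\newtheorem*{theoremA}{\sc{Theorem} \ref{th:main}}
\newtheorem{theorem}{\sc{Theorem}}[section]
\newtheorem{lemma}[theorem]{\sc{Lemma}}
\newtheorem{corollary}[theorem]{\sc{Corollary}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Tight Bounds for DNF Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a Boolean function of $n$ variables, and let
$n^{-1/4}\leq\eps\leq 1/4$. We prove that $f$ agrees, outside a fraction
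$\eps$ of the inputs, with a disjunctive normal form having
$\mathrm{O}(2^n/(\eps n))$ terms. For almost every $f$ this number is
optimal up to an absolute constant. This closes the gap between the bounds
$\Omega_\eps(2^n/n)$ and $\mathrm{O}_\eps(2^n/\log n)$ of Blais and Tan.
We also show that for small $\eps$ some monotone functions need
$2^{(1-\eps^{1/4})n}$ terms, where the previous lower bound was
$2^{\Omega(n/\log n)}$.
\end{abstract}

\section{Introduction}

A \emph{disjunctive normal form} (DNF) describes a Boolean function on the
cube $\Q_n:=\{0,1\}^n$ by a list of subcubes, whose union is the set where
the function equals one. These subcubes are the \emph{terms} of the DNF,
and their number is its \emph{size}. Every function has a DNF of size at
most $2^{n-1}$, and the parity function has no smaller one.

The situation changes when some errors are tolerated. We say that $g$ is an
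\emph{$\eps$-approximation} of $f$ if the two functions differ on at most
$\eps2^n$ points. The false positives of different terms are allowed to
fall on the same points. A single term may therefore be wrong on half of
its points while the total error stays small, and the problem cannot be
analyzed one term at a time.

\paragraph{Complexity of DNF approximation}
We call \emph{$\eps$-complexity} of $f$ the smallest size $\Comp(f,\eps)$
of a DNF that is an $\eps$-approximation of $f$, and we set
\[
\Comp(n,\eps):=\max_{f:\Q_n\to\{0,1\}}\Comp(f,\eps).
\]
How fast does $\Comp(n,\eps)$ grow? This is the analogue, for approximation
by circuits of depth two, of the problem solved by Shannon and Lupanov for
general circuits. In this article we determine the order of
$\Comp(n,\eps)$ in both $n$ and $\eps$.

\subsection{Prior work}

\paragraph{Arbitrary functions}
By work of Korshunov and Kuznetsov, the shortest exact DNF of a random
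function has size $\Theta(2^n/(\log n\log\log n))$; see \cite{Pip03}. The
study of $\Comp(n,\eps)$ was begun by Blais and Tan \cite{BT15}. For fixed
$\eps\in(0,1/2)$ they proved
\begin{equation}
\Omega_\eps\left(\frac{2^n}{n}\right)\leq\Comp(n,\eps)\leq
\mathrm{O}_\eps\left(\frac{2^n}{\log n}\right),\label{eq:bt}
\end{equation}
and left the true order open. We know of no later improvement; the account
in \cite{YT20} gives the same upper bound. Blais and Tan also showed that
every function can be approximated using terms that fix at most $c_\eps n$
variables, with $c_\eps<1$.

\paragraph{Monotone functions}
Blais, H{\aa}stad, Servedio and Tan \cite{BHST14} proved that every
monotone function has $\eps$-complexity at most $2^{n-\Omega_\eps(\sqrt n)}$.
Their approximations have no false positives, and under this restriction
they obtained a nearly matching lower bound. When errors on both sides are
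allowed, the best lower bound we know of is $2^{\Omega(n/\log n)}$, proved
by O'Donnell and Wimmer \cite{OW07} for the dual of the tribes function. It
is asked in \cite{BHST14} which of these two bounds is closer to the truth.

\paragraph{Balls and caps}
Our approach has an analogue in geometry. M\'erigot \cite{Mer13} bounds from below
the number of simple pieces needed to approximate the $k$-distance to a
random point cloud. He uses concentration and a union bound to show that
the halving polyhedron of the cloud looks the same in every direction, and
so is close to a ball. Each vertex of a polyhedron close to a ball accounts
for only a small cap of the sphere, and counting caps \cite{BI75} gives the
lower bound. A similar picture appears in the cube, with terms in the role
of vertices. No theorem of \cite{Mer13} is needed.

\subsection{Contributions}

Our main result shows that the lower bound in \eqref{eq:bt} is the right
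one, and finds the dependence on $\eps$.

\begin{theoremA}
There are absolute constants $c,C,n_0>0$ such that the following hold for
$n\geq n_0$ and $n^{-1/4}\leq\eps\leq1/4$.
\begin{itemize}
\item[(i)] There is a set $E\subseteq\Q_n$ with $\abs{E}\leq\eps2^n$ such
that every function $f$ admits a DNF $g\geq f$, of size at most
$C\,2^n/(\eps n)$, that equals $f$ outside $E$.
\item[(ii)] A uniformly random function $f$ satisfies
$\Comp(f,\eps)\geq c\,2^n/(\eps n)$ with probability at least $1-2^{-n}$.
\end{itemize}
\end{theoremA}

For (i) we cover most of the cube by caps of Hamming spheres. Two devices
are borrowed here. Covering the cube by Hamming balls and giving up their
interiors is the idea behind the bound $c_\eps n$ of \cite{BT15}. Cutting
the cube into sets of neighbors of a point goes back to Lupanov
\cite{Lup61}. The new point is that a subcube with one vertex just outside
a ball can cut \emph{any} subset out of a cap, so that one term records
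about $\eps n$ values of $f$. For (ii) we start from the fact that a random
function roughly halves every large union of few subcubes, and deduce that
a term cannot record more.

In Section~\ref{sec:appl} we extend the upper bound to every distribution
on the inputs. In Section~\ref{sec:mono} we use two steps resembling those of
\cite{Mer13}, roundness and cap counting, to obtain a monotone function of
$\eps$-complexity at least $2^{(1-\eps^{1/4})n}$.

\section{Traces of subcubes on Hamming spheres}

\paragraph{Background: counting in the cube}
We identify points of $\Q_n$ with subsets of $\{1,\hdots,n\}$, and write
$\oplus$ for the symmetric difference. A subcube is a set
$\{z\oplus A;~A\subseteq T\}$, and the elements of $T$ are its \emph{free
directions}. There are $3^n$ subcubes. We write $\log$ for the logarithm in
base two and $h$ for the binary entropy. We use the standard estimates
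\begin{equation}
\sum_{j\leq\alpha m}\binom mj\leq2^{h(\alpha)m}\quad(\alpha\leq1/2),
\qquad
\sum_{j\leq s}\binom Lj\leq\left(\frac{eL}{s}\right)^s\quad(1\leq s\leq L),
\label{eq:binom}
\end{equation}
and Chernoff's inequality for a binomial variable $Z$,
\begin{equation}
\Prob(Z\leq\Exp Z/2)\leq\exp(-\Exp Z/8).\label{eq:chernoff}
\end{equation}
We also use the edge-isoperimetric inequality \cite{Har76}: a non-empty set
$X\subseteq\Q_n$ contains at most $\frac12\abs X\log\abs X$ edges of the
cube.

Let $\mathcal F$ be a fixed family of functions, let $f$ be uniformly
random and let $\alpha<1/2$. By \eqref{eq:binom},
\begin{equation}
\Prob(\mathcal F\text{ contains an $\alpha$-approximation of }f)
\leq\abs{\mathcal F}\,2^{(h(\alpha)-1)2^n}.\label{eq:count}
\end{equation}
At most $4^{ns}$ functions have a DNF of size at most $s$. Hence, with
probability at least $1-2^{-(1-h(\alpha))2^{n-1}}$,
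\begin{equation}
\Comp(f,\alpha)\geq(1-h(\alpha))\frac{2^n}{4n}.\label{eq:crude}
\end{equation}
This is the lower bound in \eqref{eq:bt}.

\subsection{Caps}
For $u\in\Q_m$, we denote by $\Ball(u,r)$ the \emph{open} ball, made of the
points at Hamming distance less than $r$ from $u$.

\begin{definition}
Let $T$ be a set of $r+1$ directions and $z:=u\oplus T$. The \emph{cap} of
$\Ball(u,r)$ with \emph{apex} $z$ is the set $\{z\oplus\{i\};~i\in T\}$. It
consists of the neighbors of $z$ at distance exactly $r$ from $u$.
\end{definition}

\begin{lemma}\label{lem:trace}
Let $Y$ be any subset of the cap of $\Ball(u,r)$ with apex $z$. There is a
subcube $K$ such that
\[
Y\subseteq K\subseteq Y\cup\{z\}\cup\Ball(u,r).
\]
\end{lemma}

\begin{proof}
Let $T':=\{i\in T;~z\oplus\{i\}\in Y\}$ and
$K:=\{z\oplus A;~A\subseteq T'\}$. The empty set $A$ gives the apex, and
the singletons give $Y$. If $\abs A\geq2$, then
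$z\oplus A=u\oplus(T\setminus A)$ is at distance at most $r-1$ from $u$.
\end{proof}

\subsection{Covering the cube by caps}
When $r$ is a small fraction of $m$, the sphere of radius $r$ is much
larger than the open ball that it bounds. One can therefore cover most of
the cube by caps while the balls remain small.

\begin{lemma}\label{lem:cover}
Let $1\leq r\leq m/4$ be integers. There are a family of open balls of
radius $r$ in $\Q_m$ and a family of caps of these balls such that:
\begin{itemize}
\item[(i)] the balls cover at most $18(r/m)2^m$ points;
\item[(ii)] there are at most $18\cdot2^m/r$ caps;
\item[(iii)] the caps cover all but at most $2^m/8$ points.
\end{itemize}
\end{lemma}

\begin{proof}
Set $b:=\binom mr$ and $t:=\lceil8\cdot2^m/b\rceil$, so that
$8\cdot2^m\leq tb\leq9\cdot2^m$. Draw $t$ independent uniform centers. Keep
each cap of each ball independently with probability $q:=1/(m-r)$.

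For $j\leq r$, the ratio $\binom m{j-1}/\binom mj$ is at most $r/(m-r+1)$.
Summing a geometric series, we find that an open ball has at most
$br/(m-2r+1)\leq2br/m$ points. Thus (i) always holds.

The expected number of kept caps is
$tq\binom m{r+1}=tb/(r+1)<9\cdot2^m/r$. By Markov's inequality, (ii) fails
with probability less than $1/2$.

A fixed point lies at distance $r$ from a given center with probability
$b/2^m$. In that case it belongs to $m-r$ caps of that ball, and one of
them is kept with probability $1-(1-q)^{m-r}\geq1/2$. The point is
therefore left uncovered with probability at most
$\exp(-tb/2^{m+1})\leq e^{-4}$. So (iii) fails with probability at most
$8e^{-4}<1/2$, and some outcome satisfies all three properties.
\end{proof}

\section{Approximating Boolean functions by DNFs}

We can now state the main theorem. In its first part, the set where errors
may occur is chosen before the function.

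\begin{theorem}\label{th:main}
There are absolute constants $c,C,n_0>0$ such that the following hold for
$n\geq n_0$ and $n^{-1/4}\leq\eps\leq1/4$.
\begin{itemize}
\item[(i)] There is a set $E\subseteq\Q_n$ with $\abs{E}\leq\eps2^n$ such
that every function $f$ admits a DNF $g\geq f$, of size at most
$C\,2^n/(\eps n)$, that equals $f$ outside $E$.
\item[(ii)] A uniformly random function $f$ satisfies
$\Comp(f,\eps)\geq c\,2^n/(\eps n)$ with probability at least $1-2^{-n}$.
\end{itemize}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. The theorem settles the
question left open by \eqref{eq:bt}.

\begin{corollary}
For every fixed $\eps\in(0,1/2)$, one has
$\Comp(n,\eps)=\Theta_\eps(2^n/n)$. The same holds for approximation by
conjunctive normal forms.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{th:main}(i), applied with error
$\min(\eps,1/4)$. The lower bound is \eqref{eq:crude}. Negating $f$
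exchanges the two normal forms.
\end{proof}

\section{Application: approximation under arbitrary distributions}
\label{sec:appl}

Because the set $E$ does not depend on $f$, it can be moved away from the
inputs that matter. The uniform distribution is thus the hardest one, up to
a constant factor.

\begin{theorem}
Let $n$, $\eps$ and $C$ be as in Theorem~\ref{th:main}. For every function
$f$ and every probability measure $\mu$ on $\Q_n$, there is a DNF $g\geq f$
of size at most $C\,2^n/(\eps n)$ such that $\mu(\{g\neq f\})\leq\eps$.
\end{theorem}

\begin{proof}
The average of $\mu(E\oplus v)$ over $v\in\Q_n$ is
$\abs E/2^n\leq\eps$. Choose $v$ with $\mu(E\oplus v)\leq\eps$, and let
$g_0$ be the DNF that Theorem~\ref{th:main}(i) provides for
$x\mapsto f(x\oplus v)$. A translate of a subcube is a subcube, so
$g(x):=g_0(x\oplus v)$ is a DNF of the same size. It satisfies $g\geq f$
and equals $f$ outside $E\oplus v$.
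\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Throughout this section $N:=2^n$, the dimension $n$ is larger than a
suitable absolute constant, and $n^{-1/4}\leq\eps\leq1/4$.

\subsection{The upper bound}

Lemma~\ref{lem:cover} misses an eighth of the cube. We apply it in
successive blocks of coordinates, each block treating only the points
missed by the previous ones.

\paragraph{Proof of Theorem~\ref{th:main}(i)}
Set $\theta:=\eps/50$ and $J:=\lceil(\log n)/3\rceil$. For $1\leq j\leq J$,
let
\[
m_j:=\lfloor n/2^j\rfloor,\qquad r_j:=\lfloor\theta m_j\rfloor.
\]
Since $\theta n2^{-J}\geq n^{5/12}/100\geq4$, we have
$r_j\geq\theta n2^{-j-1}\geq1$, and clearly $r_j\leq m_j/4$. Choose disjoint
blocks of coordinates $B_1,\hdots,B_J$ with $\abs{B_j}=m_j$, and write
$x^j$ for the restriction of $x$ to $B_j$. Apply Lemma~\ref{lem:cover} in
the block $B_j$, with radius $r_j$. Denote by $I_j$ the union of the open
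balls, and by $U_j$ the set of points that no cap covers. Finally, for
$1\leq j\leq J+1$, let
\[
R_j:=\{x\in\Q_n;~x^i\in U_i\text{ for all }i<j\}.
\]
The blocks being disjoint, $\abs{R_j}\leq8^{1-j}N$. For $j\leq J$,
membership in $R_j$ does not depend on $x^j$.

Let $f$ be given. Consider an index $j\leq J$, an assignment $w$ of the
coordinates outside $B_j$ that places the point in $R_j$, and one of the
chosen caps $\Gamma$ of the block $B_j$. Apply Lemma~\ref{lem:trace} to
\[
Y:=\{y\in\Gamma;~f(w,y)=1\},
\]
and take $\{w\}\times K$ as a term, where $K$ is the resulting subcube. The
number of triples $(j,w,\Gamma)$ is at most
\begin{equation}
\sum_{j=1}^J8^{1-j}\,2^{n-m_j}\cdot\frac{18\cdot2^{m_j}}{r_j}
\leq\frac{288N}{\theta n}\sum_{j\geq1}4^{-j}
=\frac{4800N}{\eps n}.\label{eq:terms}
\end{equation}
We add a one-point term for each $x\in R_{J+1}$ with $f(x)=1$. There are at
most $8^{-J}N\leq N/n$ of these. The resulting DNF $g$ has size at most
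$4801N/(\eps n)$.

Suppose that $f(x)=1$. If $x\in R_{J+1}$, it has its own term. Otherwise,
let $j$ be the first index with $x^j\notin U_j$. Then $x\in R_j$ and $x^j$
lies in a chosen cap, so $x$ belongs to the corresponding term. This proves
$g\geq f$.

Define $E$ as the union of the following two sets, neither of which depends
on $f$. The first consists of the points $(w,z)$, where $(j,w,\Gamma)$ is
one of the triples above and $z$ is the apex of $\Gamma$. The second is
$\bigcup_{j\leq J}\{x\in R_j;~x^j\in I_j\}$. By Lemma~\ref{lem:trace}, every
point with $g=1$ and $f=0$ lies in $E$. By \eqref{eq:terms} and
Lemma~\ref{lem:cover}(i),
\[
\frac{\abs E}{N}\leq\frac{4800}{\eps n}+18\theta\sum_{j\geq1}8^{1-j}
\leq\frac\eps2+\frac\eps2,
\]
where we used $\eps^2n\geq\sqrt n\geq9600$. \qed

\subsection{The lower bound}

We first isolate the halving property of a random function.

\begin{lemma}\label{lem:halving}
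With probability at least $1-2^{-n-1}$, a uniformly random function $f$ has
the following property. For every $m\geq1$ and every union $U$ of $m$
subcubes,
\begin{equation}
\abs U\leq4\abs{U\cap f^{-1}(0)}+64\,mn.\label{eq:halving}
\end{equation}
\end{lemma}

\begin{proof}
Only unions with $\abs U>64mn$ need to be considered. For such a union,
\eqref{eq:chernoff} shows that \eqref{eq:halving} fails with probability at
most $\exp(-\abs U/16)\leq e^{-4mn}$. There are at most $3^{mn}$ unions of
$m$ subcubes, and $\sum_{m\geq1}(3e^{-4})^{mn}\leq2^{-n-1}$.
\end{proof}

The next lemma shows that any small approximation of such a function
resembles the construction above: there is a small set that contains all
but a few points of every term.

\begin{lemma}\label{lem:core}
Suppose that $f$ has the property of Lemma~\ref{lem:halving}, and that $g$
is an $\eps$-approximation of $f$ of size at most $N/(\eps n)$. Then there
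is a set $E$ with $\abs E\leq250\,\eps N$ such that
\[
\max_K\abs{K\setminus E}\leq n^2
\qquad\text{and}\qquad
\sum_K\abs{K\setminus E}\leq\frac N{\eps^2},
\]
where $K$ ranges over the terms of $g$.
\end{lemma}

\begin{proof}
The terms of $g$ contain at most $\eps N$ zeros of $f$ altogether. By
\eqref{eq:halving}, every family $\mathcal T$ of terms of $g$ satisfies
\begin{equation}
\abs{\textstyle\bigcup\mathcal T}\leq4\eps N+64n\abs{\mathcal T}.
\label{eq:sub}
\end{equation}
Call a point \emph{heavy} if it lies in at least $\eps^{-2}$ terms, and
\emph{light} otherwise. Form $\mathcal T$ by keeping each term
independently with probability $\eps^2$. Then
$\Exp\abs{\mathcal T}\leq\eps N/n$, and each heavy point is covered with
probability at least $1-1/e>1/2$. Taking expectations in \eqref{eq:sub}, we
see that there are at most $136\,\eps N$ heavy points.

There are at most $N/\eps^2$ pairs formed by a light point and a term
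containing it. Hence at most $\eps N/n$ terms have more than $n/\eps^3$
light points. By \eqref{eq:sub}, the union of these terms has at most
$68\,\eps N$ points. Let $E$ consist of this union and of the heavy points.
Points outside $E$ are light, and $n/\eps^3\leq n^2$, so both inequalities
hold.
\end{proof}

Given $E$, the useful terms of $g$ can be described with
$\mathrm{O}(\eps n)$ bits each, besides a base point. We set $A:=25000$.

\begin{lemma}\label{lem:list}
Assume $\eps\leq1/A$. To every set $E\subseteq\Q_n$ one can attach a list
$\mathcal L(E)$ of at most $N2^{(A+2)\eps n}$ subcubes, with the following
property. If $f$, $g$ and $E$ are as in Lemma~\ref{lem:core}, then the
terms of $g$ that belong to $\mathcal L(E)$ form a
$\frac1{20}$-approximation of $f$.
\end{lemma}

\begin{proof}
Set $\Delta:=\eps n/\log n$. A subcube is put in $\mathcal L(E)$ if it
contains a point $x$ satisfying two conditions:
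\begin{itemize}
\item[(a)] $x$ has at most $A\eps n$ neighbors in $E$;
\item[(b)] all but at most $\Delta$ of the free directions of the subcube
lead from $x$ to a point of $E$.
\end{itemize}
Such a subcube is determined by $x$, by a subset of the neighbors of $x$ in
$E$, and by at most $\Delta$ further directions. Therefore
\[
\abs{\mathcal L(E)}\leq N2^{A\eps n}(n+1)^\Delta\leq N2^{(A+2)\eps n}.
\]

Now let $f$, $g$ and $E$ be as in Lemma~\ref{lem:core}. We discard three
sets of points. The first is $E$, which has at most $N/100$ points. The
second is the set of points violating (a), which has at most
$n\abs E/(A\eps n)\leq N/100$ points. The third is the set of points $x$
such that, for some term $K$, the point $x$ lies in $K\setminus E$ and has
more than $\Delta$ neighbors in $K\setminus E$. By the edge-isoperimetric
inequality, the degrees in the graph induced on $K\setminus E$ sum to at
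most $2\abs{K\setminus E}\log n$. The third set thus has at most
\[
\frac{2\log n}{\Delta}\sum_K\abs{K\setminus E}
\leq\frac{2N\log^2n}{\eps^3n}
\leq\frac{2N\log^2n}{n^{1/4}}\leq\frac N{100}
\]
points.

If $x$ is not discarded, every term of $g$ through $x$ satisfies (a) and
(b), and so belongs to $\mathcal L(E)$. Deleting the terms outside
$\mathcal L(E)$ therefore changes $g$ on at most $3N/100$ points. Since
$\eps+3/100\leq1/20$, the lemma follows.
\end{proof}

\paragraph{Proof of Theorem~\ref{th:main}(ii)}
If $\eps>1/A$, the result follows from \eqref{eq:crude} with $\alpha=1/4$,
provided that $c\leq(1-h(1/4))/(4A)$. Assume then that $\eps\leq1/A$, and
set
\[
c_0:=\frac1{10(A+3)},\qquad
s:=\left\lfloor\frac{c_0N}{\eps n}\right\rfloor,\qquad
L:=\left\lfloor N2^{(A+2)\eps n}\right\rfloor.
\]
Let $\mathcal F$ be the family of functions obtained by choosing a set $E$
with $\abs E\leq N/100$, and then taking the union of at most $s$ subcubes
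from $\mathcal L(E)$. This family depends only on $n$ and $\eps$. Because
$\eps n\geq n^{3/4}$, we have
\[
\frac{eL}{s}\leq\frac{2e\,\eps n}{c_0}\,2^{(A+2)\eps n}\leq2^{(A+3)\eps n}.
\]
The estimates \eqref{eq:binom} then give
\[
\log\abs{\mathcal F}\leq h(1/100)N+s(A+3)\eps n\leq N/5.
\]
Suppose that $f$ has the property of Lemma~\ref{lem:halving} and that
$\Comp(f,\eps)\leq s$. By Lemmas~\ref{lem:core} and~\ref{lem:list}, the
family $\mathcal F$ contains a $\frac1{20}$-approximation of $f$. As
$h(1/20)<0.3$, inequality \eqref{eq:count} shows that this happens with
probability at most $2^{-N/2}$. Hence $\Comp(f,\eps)>s$ with probability at
least $1-2^{-n-1}-2^{-N/2}\geq1-2^{-n}$. \qed

\section{Extension to monotone functions}
\label{sec:mono}

Counting functions, as in \eqref{eq:count}, is of little use for monotone
functions, which all have short approximate descriptions. We count caps
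instead.

\begin{theorem}\label{th:mono}
There are absolute constants $\eps_0,n_0>0$ such that for every $n\geq n_0$
some monotone function $f$ on $\Q_n$ satisfies
\[
\Comp(f,\eps)\geq2^{(1-\eps^{1/4})n}
\qquad\text{for all }n^{-1/4}\leq\eps\leq\eps_0.
\]
\end{theorem}

Thus the logarithm of the worst-case complexity of monotone functions is
$\Theta(n)$ for each small fixed $\eps$, and it is $(1-o(1))n$ whenever
$\eps$ tends to zero. This answers the question of \cite{BHST14} in favor
of the upper bound. Note however that we do not determine whether it is
$(1-o(1))n$ for a fixed $\eps$.

The function is a dual version of Talagrand's random DNF \cite{Tal96}. Set
$k:=\lfloor\sqrt n/10\rfloor$, and declare each set of $k$ coordinates to
be a \emph{clause}, independently with probability $p:=2^k/\binom nk$. Let
$V(x)$ be the number of clauses disjoint from $x$, and let $f(x)=1$ exactly
when $V(x)=0$. This function is monotone. Consider the two slabs
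\[
M:=\{x;~\abs{\abs x-n/2}\leq\sqrt n\},\qquad
M':=\{x;~\abs{\abs x-n/2}\leq2\sqrt n\}.
\]
Property (iii) below is the roundness statement: seen from a point of $M$,
every large set of downward directions leads to its share of zeros.

\begin{lemma}\label{lem:round}
Let $a:=10^{-5}$. For large $n$, there is a choice of clauses such that:
\begin{itemize}
\item[(i)] $\abs{M\cap f^{-1}(1)}\geq a2^n$;
\item[(ii)] $\sum_{y\in M'}e^{V(y)}\leq2^n/a$;
\item[(iii)] for all $x\in M$ and $S\subseteq x$ with $\abs S\geq n^{7/8}$,
at least $a(\abs S/n)^3\binom k3$ clauses $W$ satisfy $\abs{W\cap x}=3$ and
$W\cap x\subseteq S$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in M'$, the variable $V(x)$ is binomial with mean
\[
\lambda(x)=p\binom{n-\abs x}{k}
=\prod_{i=0}^{k-1}\left(1+\frac{n-2\abs x-i}{n-i}\right).
\]
Each factor is within $5/\sqrt n$ of one, so $1/2\leq\lambda(x)\leq2$.
Since $p\leq1/2$, we get $\Prob(V(x)=0)\geq e^{-2\lambda(x)}\geq e^{-4}$. We
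also have $\Exp e^{V(x)}\leq e^{(e-1)\lambda(x)}\leq e^4$.

By Chebyshev's inequality, $\abs M\geq\frac342^n$. The quantity in (i) thus
has mean at least $2^n/80$, and it is at most $2^n$. It is therefore at
least $2^n/160$ with probability at least $1/160$. By Markov's inequality,
(ii) fails with probability at most $ae^4<1/320$.

For fixed $x$ and $S$, the number of clauses in (iii) is binomial with mean
\[
p\binom{\abs S}{3}\binom{n-\abs x}{k-3}
\geq\lambda(x)\binom{\abs S}{3}\frac{k(k-1)(k-2)}{n^3}
\geq\frac14\left(\frac{\abs S}{n}\right)^3\binom k3.
\]
This mean is $\Omega(n^{9/8})$, and there are at most $3^n$ pairs $(x,S)$.
By \eqref{eq:chernoff} and the union bound, (iii) fails with probability
tending to zero. The three properties therefore hold together with positive
probability.
\end{proof}

To handle overlapping errors, we send points accepted by the DNF to false
positives in a way that does not concentrate, in the spirit of \cite{OW07}.

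\begin{proof}[Proof of Theorem~\ref{th:mono}]
Fix clauses as in Lemma~\ref{lem:round}, and let $g$ be a DNF that is an
$\eps$-approximation of $f$. Set
\[
\eta:=\frac2a\left(\eps\ln\frac1\eps\right)^{1/3}\geq n^{-1/12}.
\]
We take $\eps_0$ so small that $\eps\leq a/4$, $\eta\leq1/4$ and
$h(2\eta)\leq\eps^{1/4}/2$ for all $\eps\leq\eps_0$.

Let $Z$ be the set of points $y\in M'$ with $g(y)=1$ and $f(y)=0$, so that
$\abs Z\leq\eps2^n$. The inequality $v\leq\ln(1/\eps)+\eps e^v$ and
property (ii) give
\begin{equation}
\sum_{y\in Z}V(y)\leq\left(\eps\ln\frac1\eps+\frac\eps a\right)2^n
\leq\frac{2\eps}{a}\ln\frac1\eps\cdot2^n.\label{eq:viol}
\end{equation}

Call a point $x\in M$ \emph{loose} if it lies in a term of $g$ having at
least $\eta n$ free directions inside $x$. Let $S$ be the set of these
directions. For each clause $W$ given by (iii), put $D:=W\cap x$ and
$y:=x\setminus D$. The point $y$ lies in the same term as $x$, is disjoint
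from $W$, and belongs to $M'$. Hence $y\in Z$. The triple $(y,W,D)$
determines $x=y\cup D$, and a given $y$ occurs in at most
$V(y)\binom k3$ triples. By (iii) and \eqref{eq:viol}, the number of loose
points is at most
\[
\frac1{a\eta^3}\sum_{y\in Z}V(y)\leq\frac a4\,2^n.
\]
Combining this with (i) and $\eps\leq a/4$, we find at least $\frac a22^n$
points of $M$ that are accepted by $g$ and are not loose.

Consider a term containing such a point $x$, and let $P$ be the set of
coordinates that this term fixes to one. Then
$\abs P\geq\abs x-\eta n\geq n/2-\sqrt n-\eta n$. Every point of $M$ in the
term is obtained by adding at most $\eta n+2\sqrt n\leq2\eta n$ elements to
$P$. By \eqref{eq:binom}, the term contains at most $2^{h(2\eta)n}$ points
of $M$. The size of $g$ is therefore at least
\[
\frac a2\,2^{(1-h(2\eta))n}\geq\frac a2\,2^{(1-\eps^{1/4}/2)n}
\geq2^{(1-\eps^{1/4})n},
\]
where the last step holds for large $n$ because
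$\eps^{1/4}n\geq n^{15/16}$.
\end{proof}

\begin{thebibliography}{BHST14}

\bibitem[BHST14]{BHST14}
E.~Blais, J.~H{\aa}stad, R.~A. Servedio, and L.-Y. Tan, \emph{On DNF
approximators for monotone Boolean functions}, Proc. ICALP, 2014.

\bibitem[BI75]{BI75}
E.~M. Bronshteyn and L.~D. Ivanov, \emph{The approximation of convex sets
by polyhedra}, Siberian Math. J. \textbf{16} (1975).

\bibitem[BT15]{BT15}
E.~Blais and L.-Y. Tan, \emph{Approximating Boolean functions with depth-2
circuits}, SIAM J. Comput. \textbf{44} (2015). Preliminary version in Proc.
CCC, 2013.

\bibitem[Har76]{Har76}
S.~Hart, \emph{A note on the edges of the $n$-cube}, Discrete Math.
\textbf{14} (1976).

\bibitem[Lup61]{Lup61}
O.~B. Lupanov, \emph{Implementing the algebra of logic functions in terms
of bounded depth formulas in the basis $\&$, $\vee$, $\neg$}, Soviet
Physics Doklady \textbf{6} (1961).

\bibitem[M\'er13]{Mer13}
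Q.~M\'erigot, \emph{Lower bounds for $k$-distance approximation}, Proc.
Symposium on Computational Geometry, 2013.

\bibitem[OW07]{OW07}
R.~O'Donnell and K.~Wimmer, \emph{Approximation by DNF: examples and
counterexamples}, Proc. ICALP, 2007.

\bibitem[Pip03]{Pip03}
N.~Pippenger, \emph{The shortest disjunctive normal form of a random
Boolean function}, Random Structures Algorithms \textbf{22} (2003).

\bibitem[Tal96]{Tal96}
M.~Talagrand, \emph{How much are increasing sets positively correlated?},
Combinatorica \textbf{16} (1996).

\bibitem[YT20]{YT20}
Y.~Yang and A.~Tan, \emph{Approximating Boolean functions with disjunctive
normal form}, arXiv:2005.05773, 2020.

\end{thebibliography}

\end{document}
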